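\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\QQ}{\widetilde{\mathbb Q}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{On the consistently late points of Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the points of a compact Riemannian manifold which Brownian motion is late to approach at all small scales. In every dimension $d\ge2$ and for an arbitrary gauge of lateness, we compute the Hausdorff dimension of this set, and we find the threshold beyond which it is empty. On a surface, the answer is the best constant in a Hardy type inequality. In particular, if $T(x,\epsilon)$ is the hitting time of the disc of radius $\epsilon$ about $x$ and the area is $1$, then the maximum over $x$ of $\liminf_{\epsilon\to0}T(x,\epsilon)/\log^2\epsilon$ is $1/(2\pi)$, one quarter of the cover time constant. This complements the results of Dembo, Peres, Rosen and Zeitouni on late points. As an application, we obtain the threshold in Dvoretzky's covering problem for a Wiener sausage with shrinking radius.
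\end{abstract}

\maketitle

\section{Introduction}

The theory of random coverings started with Dvoretzky's question \cite{Dv} of whether independent arcs with decreasing lengths cover every point of the circle infinitely often. Shepp \cite{Sh} answered it. Extensions to general laws for the centres and to higher dimensional tori have appeared recently \cite{AM,Zh}, and centres chosen along the orbit of an expanding map are considered in \cite{FST}. A parallel line of work, opened by Matthews \cite{Ma}, concerns the covering of a manifold by balls of a fixed small radius centred along a Brownian path.

Let $M$ be a smooth, compact, connected Riemannian manifold without boundary, of dimension $d\ge 2$ and volume $V$. Let $B$ be Brownian motion on $M$, with generator $\frac12\Delta$ and any starting point. Denote by $D(x,\epsilon)$ the closed ball with centre $x$ and radius $\epsilon$, and set
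\[
T(x,\epsilon)=\inf\{t\ge0:\ B_t\in D(x,\epsilon)\}.
\]
If $d\ge3$, put $c_d=2/((d-2)\omega_d)$, where $\omega_d$ is the area of the unit sphere of $\mathbb R^d$. In this case Dembo, Peres and Rosen \cite{DPR} proved that $\sup_xT(x,\epsilon)\sim d\,c_dV\epsilon^{2-d}|\log\epsilon|$. They also computed the dimension of the sets of \emph{late points}, on which $\limsup_{\epsilon\to0}T(x,\epsilon)/(\epsilon^{2-d}|\log \epsilon|)$ takes a given value. For $d=2$, Dembo, Peres, Rosen and Zeitouni \cite{DPRZ04} proved that $\sup_xT(x,\epsilon)\sim (2V/\pi)\log^2\epsilon$. Their result has since been refined to the second order, to tightness and to a limit law \cite{BK,BRZ,DRZ}, and the late points at a fixed scale are described in \cite{DPRZ06}.

All these results concern one scale at a time, and a late point is only required to be late along a sequence of radii. If the $\limsup$ is replaced by a $\liminf$ or by a limit, one obtains the \emph{consistently late points}, named by analogy with the consistently thick points of \cite{DPRZ00}. They are the badly approximable points of the Brownian path, and they are the points left uncovered in the Brownian version of Dvoretzky's problem. To our knowledge the question of describing them goes back to \cite{DPR}, and neither the maximal lateness nor the dimension spectrum was known in any dimension.

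In this paper we solve this problem. We first consider a family of Brownian exponential martingales indexed by the points of $M$. By size biasing, we show that it acts fully on a measure whenever the entropy spent outside small balls is dominated by the local dimension of the measure (Theorem~\ref{abstract}). No estimate on the joint behaviour of the path near two points is required.

We then compute, for an arbitrary gauge, the dimension of the set of points which are late at all small scales (Theorem~\ref{general}). For the natural gauges we obtain the full spectrum, endpoint included, and we also settle the version with a limit (Theorem~\ref{spectrum}). On surfaces, the constant is neither that of the cover time nor the one suggested by a first moment computation. It is governed by Hardy's inequality. Finally, we deduce the covering threshold for a shrinking Wiener sausage (Corollary~\ref{covering}).

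\section{Results}

We start with the abstract statement on which the lower bounds rest.

\subsection{An abstract criterion of non-degeneracy}\label{secabs}

Let $\Omega=C([0,\infty),M)$, with its canonical process $B$ and filtration $(\mathcal F_t)$, and let $\PP$ be the law of Brownian motion with some initial distribution. Let $U\subset M$ be a compact set of diameter at most $1$, and let $\nu$ be a Borel probability measure on $U$.

For each $x\in U$, let $X^x$ be a continuous local martingale on an interval $[0,\zeta_x)$, where $\zeta_x>0$ is a predictable time and $X^x_0=0$. For a Borel set $F\subset M$, define
\[
X^{x,F}_t=\int_0^t\one_F(B_s)\dd X^x_s,\qquad
Q^F_t(x)=\one_{\{t<\zeta_x\}}\exp\Big(X^{x,F}_t-\tfrac12\langle X^{x,F}\rangle_t\Big).
\]
We use versions which are jointly measurable in $(\omega,x)$; in our applications they exist by \cite{SY}. Assume that $Q(x)=Q^M(x)$ is a martingale for each $x$. Let $\PP^x$ be the probability measure with density $Q_t(x)$ with respect to $\PP$ on $\mathcal F_t$, and set
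\[
\QQ(\mathrm d\omega,\mathrm dx)=\PP^x(\mathrm d\omega)\,\nu(\mathrm dx).
\]
Under $\PP^x$ one has $\zeta_x=\infty$. We call $\mathcal E^x(F)=\frac12\langle X^{x,F}\rangle_\infty$ the \emph{entropy spent in $F$}.

Fix $\eta\in(0,1/4]$. For integers $k$, put $\epsilon_k=e^{-\eta k}$ and
\[
D_k(x)=D(x,\eta\epsilon_k/2),\qquad \Sigma_k(x)=D(x,\epsilon_{k-1})\setminus D(x,\epsilon_{k+2}).
\]
For $p\ge0$, the $p$-energy of a measure $\mu$ is $\mathcal I_p(\mu)=\iint\dist(x,y)^{-p}\mu(\mathrm dx)\mu(\mathrm dy)$.

\begin{theorem}\label{abstract}
Let $p\ge0$, and let $(H_k)_{k\ge0}$ and $(H'_k)_{k\ge 0}$ be nonnegative sequences which are $O(k)$. Suppose that:
\begin{itemize}
\item[(a)] for each $x\in U$, $\PP^x$-almost surely, for all large $k$,
\[
\mathcal E^x(M\setminus D_k(x))\le H_k\quad\text{and}\quad \mathcal E^x(\Sigma_k(x))\le H'_k;
\]
\item[(b)] $\sum_k\epsilon_k^{-p}\exp(H_k+H'_k+k^{2/3})\,\sup_x\nu(D(x,\epsilon_k))<\infty$.
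\end{itemize}
Then there is a random measure $\mu$ such that $\QQ(\mathrm d\omega,\mathrm dx)=\PP(\mathrm d\omega)\mu_\omega(\mathrm dx)$. Moreover, there is a random measure $\mu'\le\mu$, nonzero with positive probability, such that $\EE\,\mathcal I_p(\mu')<\infty$.
\end{theorem}

The proof is short, so we give it at once.

\begin{proof}
By Girsanov's theorem, $\widetilde X=X^{x,F}-\langle X^{x,F}\rangle$ is a $\PP^x$-local martingale, and $\log Q^F(x)=\widetilde X+\frac12\langle\widetilde X\rangle$. Apply the maximal inequality to the stochastic exponential of $k^{-1/2}\widetilde X$. With $\PP^x$-probability at least $1-k^{-2}$,
\[
\sup_t\log Q^F_t(x)\le(1+k^{-1/2})\,\mathcal E^x(F)+2k^{1/2}\log k.
\]
Let $\Gamma_{C,n}$ be the set of $(\omega,x)$ such that, for all integers $k\ge0$ and $0\le t\le n$,
\[
\log Q_t^{M\setminus D_k(x)}(x)\le H_k+\tfrac12k^{2/3}+C,\qquad
\log Q_t^{\Sigma_k(x)}(x)\le H'_k+\tfrac12k^{2/3}+C,
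\]
and let $\Gamma_C=\bigcap_n\Gamma_{C,n}$. By (a), the entropies spent in all these sets are finite. So (a) and the Borel--Cantelli lemma give $\QQ(\Gamma_C)\to1$ as $C\to\infty$.

Fix $C$ and set $\mu_n(\mathrm dx)=\one_{\Gamma_{C,n}}Q_n(x)\nu(\mathrm dx)$. Suppose that $\epsilon_{k+1}<\dist(x,y)\le\epsilon_k$. Then $D_k(y)\subset\Sigma_k(x)$, because $\eta/2\le e^{-\eta}-e^{-2\eta}$ and $1+\eta/2\le e^\eta$. If $(\omega,x)$ and $(\omega,y)$ belong to $\Gamma_{C,n}$, then
\[
Q_n(x)Q_n(y)\le e^{2C+H_k+H'_k+k^{2/3}}\;Q_n^{M\setminus\Sigma_k(x)}(x)\,Q_n^{D_k(y)}(y).
\]
The sets $M\setminus\Sigma_k(x)$ and $D_k(y)$ are disjoint, so the two corresponding local martingales have zero covariation. The product of the last two factors is therefore a stochastic exponential, killed at $\zeta_x\wedge\zeta_y$, and its expectation is at most $1$. By (b), $\nu$ has no atom and
\[
C':=\sup_n\EE\,\mathcal I_p(\mu_n)<\infty.
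\]

For $E\in\mathcal F_n$ and a Borel set $F\subset U$, we have
\begin{equation}\label{dom}
\QQ(\Gamma_C\cap(E\times F))\le\EE(\one_E\,\mu_n(F)).
\end{equation}
Since $\mu_n(U)^2\le\mathcal I_p(\mu_n)$, this gives $\QQ(\Gamma_C\cap(E\times U))\le(C'\PP(E))^{1/2}$. The bound extends to $E\in\mathcal F_\infty$ by the monotone class theorem. Letting $C\to\infty$, we see that the first marginal of $\QQ$ is absolutely continuous with respect to $\PP$, and disintegration yields $\mu$.

Now fix $C$ with $\QQ(\Gamma_C)>0$, and let $\mu'_\omega$ be the restriction of $\mu_\omega$ to the section of $\Gamma_C$. By \eqref{dom}, $\EE(\mu'\,|\,\mathcal F_n)\le\mu_n$. These conditional expectations converge weakly to $\mu'$ almost surely. The lower semicontinuity of $\mathcal I_p$ and Fatou's lemma give $\EE\,\mathcal I_p(\mu')\le C'$.
\end{proof}

\begin{remark}
The family $(Q_t(x))$ is a positive martingale indexed by $U$ in the sense of Kahane \cite{Ka}, and $\QQ$ is the size biased measure of \cite{KP,WW,Ly}. Comparing the entropy at the size biased point with the local dimension of an arbitrary measure is the method used by Barral and Jin \cite{BJ} for multiplicative cascades, and Theorem~\ref{abstract} is a Brownian counterpart of their sufficient condition for regularity. The truncation on all scales is in the spirit of \cite{DPRZ04}, and the use of a truncation which is typical under the tilted law follows Berestycki \cite{Be}. Here, splitting the stochastic integral in space replaces the independence of subtrees.
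\end{remark}

\subsection{Results for late points}

\subsubsection{\bf Arbitrary gauges}
A \emph{gauge} is a nondecreasing, right-continuous and unbounded function $\tau:[0,\infty)\to(0,\infty)$. With $k$ now a real variable, set
\[
L(\tau)=\Big\{x\in M:\ \liminf_{k\to\infty}\frac{T(x,e^{-k})}{\tau(k)}\ge1\Big\}.
\]
Let $\mathcal C$ be the class of nonzero, continuous, concave, piecewise linear functions $f:[0,\infty)\to[0,\infty)$ which have finitely many pieces, vanish at $0$ and are eventually constant. Define the \emph{Hardy constant} of $\tau$ by
\[
\mathcal H(\tau)=\sup_{f\in\mathcal C}\ \limsup_{K\to\infty}\ \frac{\int_1^\infty\tau(Kf(s))\,s^{-2}\dd s}{K^2\int_0^\infty f'(s)^2\dd s}\in[0,\infty],
\]
and set
\[
h(\tau)=\frac\pi V\,\mathcal H(\tau)\ \text{ if }d=2,\qquad
h(\tau)=\frac1{c_dV}\limsup_{k\to\infty}\frac1k\int_0^ke^{-(d-2)j}\dd\tau(j)\ \text{ if }d\ge3.
\]
These quantities depend only on the values of $\tau$ near infinity, and do not change when a constant is added to $\tau$. They are positively homogeneous and nondecreasing in $\tau$ (integrate by parts if $d\ge3$). Also,
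\begin{equation}\label{scaling}
\mathcal H(\tau(c\,\cdot))=c^2\,\mathcal H(\tau),\qquad h(\tau(\cdot+\delta))=e^{(d-2)\delta}h(\tau).
\end{equation}

\begin{theorem}\label{general}
Let $\tau$ be a gauge. With probability $1$:
\begin{itemize}
\item[(a)] if $h(\tau)>d$, then $L(\tau)$ is empty, and otherwise $\dim_HL(\tau)\le d-h(\tau)$;
\item[(b)] if $h(\tau)<d$, then $\dim_H(L(\tau)\cap O)=d-h(\tau)$ for every nonempty open set $O$.
\end{itemize}
\end{theorem}

\begin{remark}\label{examples}
(1) Hardy's inequality $\int_0^\infty f^2s^{-2}\dd s\le4\int_0^\infty f'^2\dd s$ gives $\mathcal H(k^2)\le4$. Equality follows by interpolating the functions $\min(s,\sqrt s,N)$ and letting $N\to\infty$.

(2) Suppose that $k_{j+1}/k_j\to\infty$ and $\tau=k_j^2$ on $[k_j,k_{j+1})$. The inequality $f(s)^2\le s\int f'^2$ and the test function $s\wedge1$ give $\mathcal H(\tau)=1$. So for $d=2$ the set $L(a\tau)$ disappears at $a=2V/\pi$, which is the cover time constant of \cite{DPRZ04}. In the same way, lacunary gauges give the constants of \cite{DPR} for $d\ge3$.
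\end{remark}

\subsubsection{\bf The spectrum of consistently late points}
Set
\[
\phi(\epsilon)=\log^2\epsilon,\quad\gamma=\frac{4\pi}V\quad\text{if }d=2,\qquad\quad
\phi(\epsilon)=\epsilon^{2-d},\quad\gamma=\frac{d-2}{c_dV}\quad\text{if }d\ge3,
\]
and let $\underline T(x)=\liminf_{\epsilon\to0}T(x,\epsilon)/\phi(\epsilon)$.

\begin{theorem}\label{spectrum}
\ 
\begin{itemize}
\item[(a)] Almost surely, $\max_{x\in M}\underline T(x)=d/\gamma$, and the maximum is attained.
\item[(b)] For each $a\in(0,d/\gamma]$, almost surely, the set $\{x:\underline T(x)=a\}$ is dense and has Hausdorff dimension $d-\gamma a$.
\item[(c)] If $d=2$, then (b) also holds for the set $\{x:\lim_{\epsilon\to0}T(x,\epsilon)/\phi(\epsilon)=a\}$. If $d\ge3$, then almost surely there is no $x$ at which $T(x,\epsilon)/\phi(\epsilon)$ has a positive and finite limit.
\end{itemize}
\end{theorem}

\begin{remark}
For $d\ge3$, asking for lateness at all scales removes the logarithm from the normalisation of \cite{DPR}. For $d=2$ the normalisation survives, but the constant drops from $2V/\pi$ to $V/(2\pi)$. A first moment computation at the finest scale alone would suggest $V/\pi$. It misses the fact that the path which avoids very small discs at late times must also visit much larger discs less often. This cost has to be borne by the comparatively few large discs.
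\end{remark}

\subsection{Application to random covering}

Let $\varrho:[0,\infty)\to(0,1)$ be continuous and strictly decreasing to $0$, and let $\tau$ be a gauge with $\varrho(\tau(k))=e^{-k}$ for large $k$. Denote by $\mathcal U(\varrho)$ the set of points which belong to $D(B_t,\varrho(t))$ only for a bounded set of times $t$.

\begin{corollary}\label{covering}
Almost surely, $\mathcal U(\varrho)$ is empty if $h(\tau)>d$, and has Hausdorff dimension $d-h(\tau)$ if $h(\tau)<d$.
\end{corollary}

For example, on the unit flat torus $\mathbb T^2$ with $\varrho(t)=e^{-c\sqrt t}$, every point is covered at arbitrarily large times if $c<\sqrt{2\pi}$. If $c>\sqrt{2\pi}$, the exceptional set has dimension $2-4\pi/c^2$. On $\mathbb T^3$, with $\varrho(t)=c/t$ for large $t$, the threshold is $c=3/(2\pi)$. We do not decide whether $\mathcal U(\varrho)$ or $L(\tau)$ is empty for a general gauge with $h(\tau)=d$; this would require a finer test, of Shepp's type.

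\medskip

{\bf Plan of the remaining sections.} Parts (a) and (b) of Theorem~\ref{general} are proved in Sections~\ref{secupper} and~\ref{seclower} respectively. Theorem~\ref{spectrum} and Corollary~\ref{covering} are proved in Section~\ref{secspec}. The stochastic calculus we use can be found in \cite{RY}.

\section{Proof of Theorem~\ref{general}(a)}\label{secupper}

\subsection{The Green function as a radial coordinate}\label{secgreen}

Let $\mathcal G$ be a symmetric Green function of $M$, so that $\frac12\Delta\mathcal G(x,\cdot)=V^{-1}-\delta_x$. We use the following classical facts (see \cite[Chapter~4]{Au}). The function $\mathcal G$ is smooth off the diagonal. If $d\ge3$, then $\mathcal G(x,z)\sim c_d\dist(x,z)^{2-d}$ uniformly near the diagonal. If $d=2$, then in an isothermal chart $\mathcal G(x,z)+\frac1\pi\log|x-z|$ is smooth, by elliptic regularity.

From now on $U$ is a small closed ball, and $\rho$ is a smooth probability density whose support does not meet $U$. For $x\in U$, set
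\[
G_x(z)=\mathcal G(x,z)-\int_M\mathcal G(y,z)\rho(y)\dd y-C_0,
\]
where $C_0$ is so large that $G_x\le-1$ on $\supp\rho$ for all $x\in U$. Then $\frac12\Delta G_x=\rho-\delta_x$, and $G_x\ge-C_1$ for some constant $C_1$. Suppose that $B_0\in\supp\rho$. Points are polar, so It\^o's formula gives
\begin{equation}\label{ito}
R^x_t:=G_x(B_t)=R_0^x+N^x_t+A_t,\qquad A_t=\int_0^t\rho(B_s)\dd s,
\end{equation}
where $N^x$ is a local martingale with $\mathrm d\langle N^x\rangle_t=|\nabla G_x(B_t)|^2\dd t$. The clock $A$ does not depend on $x$, and it increases only when $-C_1\le R^x\le-1$. By the ergodic theorem,
\begin{equation}\label{erg}
A_t\sim t/V\quad\text{almost surely.}
\end{equation}

Put $g(k)=k/\pi$ if $d=2$, and $g(k)=c_de^{(d-2)k}$ if $d\ge3$. For large $k$, uniformly in $x\in U$,
\begin{equation}\label{balls}
D(x,e^{-k-\delta})\subset\{G_x\ge g(k)\}\subset D(x,e^{-k+\delta}).
\end{equation}
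Here $\delta>0$ is arbitrary if $d\ge3$, and is a large enough constant if $d=2$. So, with $\sigma^x(r)=\inf\{t:R^x_t\ge r\}$,
\begin{equation}\label{times}
T(x,e^{-k+\delta})\le\sigma^x(g(k))\le T(x,e^{-k-\delta}).
\end{equation}

Removing an initial piece of the path can only enlarge $L(\tau)$, and finitely many balls $U$ cover $M$. To prove Theorem~\ref{general}(a), we may thus assume that $B_0\in\supp\rho$. We fix $0<\theta<h(\tau)$ and show that, almost surely, $L(\tau)\cap U$ is empty if $\theta>d$, and has dimension at most $d-\theta$ otherwise.

\subsection{The case $d\ge3$}

By mollifying $\tau$ and using \eqref{scaling}, we can find a small $\delta>0$ and a smooth bijection $\alpha:[1,\infty)\to[0,\infty)$ with $\alpha'>0$, such that $V\alpha(g(k))\le(1-\delta)\tau(k-\delta)$ for large $k$ and
\begin{equation}\label{cost3}
\limsup_{k\to\infty}\frac1k\int_1^{g(k)}\frac{\mathrm d\alpha(r)}r>\theta.
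\end{equation}
For an integer $m\ge1$, let $F_m$ be the set of $x\in U$ such that
\[
A_{\sigma^y(r)}>\alpha(r)\quad\text{whenever }k\ge m,\ \ y\in U\cap D(x,e^{-k}/k),\ \ m\le r\le g(k).
\]
For such $y$, and for large $j\le k$, \eqref{balls} applied with $\delta/2$ gives $\{G_y\ge g(j)\}\subset D(x,e^{-j+\delta})$. By \eqref{erg}, the increasing sets $F_m$ therefore cover $L(\tau)\cap U$.

Let $n(b)=\max(m,\alpha^{-1}(b))$, and take $k$ large. If $y\in U$ is within $e^{-k}/k$ of $F_m$, then
\begin{equation}\label{avoid}
R^y_t<n(A_t)\quad\text{as long as }A_t\le\alpha(g(k)).
\end{equation}
Indeed, otherwise $r=n(A_t)$ would satisfy $A_t\ge A_{\sigma^y(r)}>\alpha(r)\ge A_t$.

Fix $q\in(0,1)$, take $m$ so large that $q(1+C_1/m)\le1$, and set, for a given $y\in U$,
\[
W_t=\Big(1-\frac{qR^y_t}{n(A_t)}\Big)\exp\Big(q^2\int_0^{A_t}\frac{\mathrm db}{n(b)}\Big).
\]
By \eqref{ito}, the finite variation part of $\mathrm dW$ is the exponential factor times
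\[
-qR^y\dd\Big(\frac1{n(A)}\Big)+\Big(q^2\Big(1-\frac{qR^y}{n(A)}\Big)-q\Big)\frac{\mathrm dA}{n(A)}.
\]
Both terms are nonpositive, since $1/n$ is nonincreasing and $-C_1\le R^y\le0$ when $A$ increases. Stop $W$ when $R^y$ reaches $n(A)$ or $A$ reaches $\alpha(g(k))$. We obtain a positive supermartingale whose first factor is at least $1-q$. Hence \eqref{avoid} has probability at most
\[
\frac{1+C_1}{1-q}\exp\Big(-q^2\int_m^{g(k)}\frac{\mathrm d\alpha(r)}r\Big).
\]
If $q$ is close to $1$, then by \eqref{cost3} this is at most $e^{-\theta k}$ along a deterministic sequence of $k$ tending to infinity. Using an $(e^{-k}/k)$-net of $U$, we cover $F_m$ by balls of radius $e^{-k}/k$ whose expected number is $O(k^de^{(d-\theta)k})$. Fatou's lemma gives the conclusion. \qed

\subsection{The case $d=2$}

For $x\in U$ and $K\ge1$, define a measure $\mathsf m_{x,K}$ on the plane of the variables $(b,r)$ by
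\[
\mathsf m_{x,K}(v)=\frac1{K^3}\int_0^\infty v\Big(\frac{A_t}{K^2},\frac{G_x(B_t)}K\Big)|\nabla G_x(B_t)|^2\dd t.
\]
It is defined pathwise for all $x$, and is carried by $\{b\ge0,\ r\ge-C_1/K\}$. For $\psi\in C^2_c(\mathbb R^2)$, set
\[
J_{x,K}(\psi)=\int_0^\infty\psi(b,0)\dd b+\frac12\,\mathsf m_{x,K}(\partial_r\psi-\psi^2).
\]
These are test functionals of Donsker--Varadhan type \cite{DV}. The next lemma is proved in Section~\ref{pftest}.

\begin{lemma}\label{test}
Let $\psi\in C_c^2(\mathbb R^2)$ vanish for $r\ge\kappa$, where $\kappa>0$, and let $K_j\ge j$ be a deterministic sequence. Almost surely, the set
\[
\Big\{x\in U:\ \limsup_{j\to\infty}J_{x,K_j}(\psi)>\pi\kappa\theta\Big\}
\]
is empty if $\theta>2$, and has dimension at most $2-\theta$ otherwise.
\end{lemma}

We are going to cover $L(\tau)\cap U$ by finitely many of these sets. Put $\alpha(r)=\tau(\pi r)/V$, so that $\mathcal H(\alpha)=\pi h(\tau)>\pi\theta$. Choose $\theta'>\theta$, $f\in\mathcal C$ and $K_j\ge j$ such that
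\begin{equation}\label{choicef}
K_j^{-2}\int_1^\infty\alpha(K_jf(s))\,s^{-2}\dd s\ge\pi\theta'\int_0^\infty f'^2\dd s\quad\text{for all }j.
\end{equation}
Since $f\in\mathcal C$, there are finitely many $w_i>0$ and $\kappa_i>0$ such that $f'=\sum_iw_i\one_{\{f<\kappa_i\}}$ almost everywhere. Then $\max f=\max_i\kappa_i$ and $\int f'^2=\sum_iw_i\kappa_i$.

Fix $q>1$ with $q^7\theta<\theta'$. Let $s_l=q^l$ for $0\le l\le m$, where $m\ge1$ is such that $f$ is constant on $[s_m,\infty)$. After passing to a subsequence, $K_j^{-2}\alpha(K_jf(s_l))$ has a limit $a_l\in[0,\infty]$ for each $l$. Bound the integrand in \eqref{choicef} on each $[s_{l-1},s_l]$ by monotonicity, and sum by parts. This gives finite numbers $0=b_0\le b_1\le\dots\le b_m$, with $b_l<a_l/q$ whenever $b_l>0$, such that
\[
\sum_{l=1}^m\frac{b_l-b_{l-1}}{q^2s_l}>\pi\theta q^3\sum_iw_i\kappa_i.
\]
We can therefore choose smooth functions $0\le\xi_l\le1$, compactly supported in $(b_{l-1},b_l)$ and zero if this interval is empty, such that
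\begin{equation}\label{gain}
\sum_{l=1}^m\frac1{q^2s_l}\int\xi_l(b)\dd b>\pi\theta q^3\sum_iw_i\kappa_i.
\end{equation}

Let $0\le\chi_i\le1$ be smooth, equal to $1$ on $(-\infty,q^2\kappa_i]$ and to $0$ on $[q^3\kappa_i,\infty)$. Set $w=\sum_iw_i\chi_i$ and $S(r)=\int_0^r1/w$. Since $w(qr)\ge\sum_iw_i\one_{\{r<\kappa_i\}}$, we have $S(qf(s))\le qs$. So there is $\varphi_l\in C_c^\infty(\mathbb R)$ such that
\[
\varphi_l=\frac1{w\cdot(q^2s_l-S)}\quad\text{on }[-1,qf(s_l)].
\]
On this interval $(w\varphi_l)'=w\varphi_l^2$, and $(w\varphi_l)(0)=1/(q^2s_l)$. Define
\[
\psi_i(b,r)=\chi_i(r)\sum_{l=1}^m\xi_l(b)\varphi_l(r).
\]
On the rectangle $(b_{l-1},b_l)\times[-1,qf(s_l)]$ we have
\begin{equation}\label{positive}
\sum_iw_i(\partial_r\psi_i-\psi_i^2)=\xi_l\,(w\varphi_l)'-\xi_l^2\varphi_l^2\sum_iw_i\chi_i^2\ge0.
\end{equation}

Now let $x\in L(\tau)\cap U$. By \eqref{erg} and \eqref{times}, $A_{\sigma^x(qr)}\ge\alpha(r)/q$ for large $r$. Hence, if $b_l>0$ and $j$ is large, $R^x_t\le qK_jf(s_l)$ as long as $A_t\le K_j^2b_l$. So the part of $\mathsf m_{x,K_j}$ lying above $(b_{l-1},b_l)$ is carried by the rectangle on which \eqref{positive} holds. Thus, for all large $j$, the sum $\sum_iw_iJ_{x,K_j}(\psi_i)$ is at least the left-hand side of \eqref{gain}. It follows that for some $i$,
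\[
\limsup_{j\to\infty}J_{x,K_j}(\psi_i)>\pi q^3\kappa_i\theta.
\]
Since $\psi_i$ vanishes for $r\ge q^3\kappa_i$, Lemma~\ref{test} ends the proof. \qed

\subsection{Proof of Lemma~\ref{test}}\label{pftest}

We first show that for every $\psi\in C_c^2(\mathbb R^2)$,
\begin{equation}\label{expo}
\sup_{x\in U,\,K\ge1}\EE\exp(KJ_{x,K}(\psi))<\infty.
\end{equation}
Let $\Psi(b,r)=\int_0^r\psi(b,r')\dd r'$, and apply It\^o's formula to the bounded process $\Psi(A/K^2,R^x/K)$. With all integrands evaluated at $(A/K^2,R^x/K)$, and deterministic bounds on the errors,
\[
O(1)=\frac1{K^2}\int\partial_b\Psi\dd A+\frac1K\int\psi\dd A+\frac1K\int\psi\dd N^x+\frac K2\,\mathsf m_{x,K}(\partial_r\psi).
\]
The first term is $O(1)$. The second is $K\int_0^\infty\psi(b,0)\dd b+O(1)$, because $|R^x|\le C_1$ when $A$ increases. Hence
\[
KJ_{x,K}(\psi)=-\frac1K\int\psi\dd N^x-\frac1{2K^2}\int\psi^2\dd\langle N^x\rangle+O(1),
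\]
and \eqref{expo} follows, since a stochastic exponential has expectation at most $1$.

Let now $\psi$ be as in the lemma. Let $\mathcal N_j$ be a $\delta_j$-net of $U$ with $O(\delta_j^{-2})$ points, where $\delta_j=e^{-\pi\kappa K_j}/K_j$. Choose $b_*\ge\kappa+1$ such that $\psi=0$ for $b\ge b_*$, and put $\Pi=[0,b_*]\times[-1,b_*]$. Take $\psi_0\in C_c^2(\mathbb R^2)$ with
\[
\psi_0(b,r)=-c\,\xi(b)\,(b_*+1-r)_+^3\quad\text{for }r\ge-1,
\]
where $c=(b_*+2)^{-4}$, $0\le\xi\le1$, and $\xi=1$ on $[0,b_*]$. Then $\partial_r\psi_0-\psi_0^2$ is nonnegative for $r\ge-1$, and is at least $2c$ on $\Pi$. So $J_{y,K}(\psi_0)\ge c\,\mathsf m_{y,K}(\Pi)-O(1)$ for $K\ge C_1$. By \eqref{expo} and the Borel--Cantelli lemma, almost surely,
\begin{equation}\label{mass}
\max_{y\in\mathcal N_j}\mathsf m_{y,K_j}(\Pi)=O(1).
\end{equation}

Write $K=K_j$, with $j$ large. Let $x\in U$ and $y\in\mathcal N_j$ be at distance at most $\delta_j$. If $\min(G_x(z),G_y(z))\le\kappa K$, then the distances from $z$ to $x$ and $y$ are both at least a constant times $K\delta_j$. The form of $\mathcal G$ in isothermal charts then gives
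\[
|G_x(z)-G_y(z)|\le\frac CK,\qquad
|\nabla G_x(z)-\nabla G_y(z)|\le\frac{C\delta_j}{\dist(y,z)^2}\le\frac{C'}K\big(1+|\nabla G_y(z)|\big).
\]
As $\partial_r\psi-\psi^2$ is Lipschitz and vanishes for $r\ge\kappa$, we get
\[
|J_{x,K}(\psi)-J_{y,K}(\psi)|\le\frac{C''}K\Big(\mathsf m_{y,K}(\Pi)+K^{-3}\sup\{t:A_t\le b_*K^2\}\Big).
\]
By \eqref{erg} and \eqref{mass}, this tends to $0$ uniformly in $x$ and $y$.

Consequently, each point of the set in the lemma belongs, for infinitely many $j$, to a ball $D(y,\delta_j)$ with $y\in\mathcal N_j$ and $J_{y,K_j}(\psi)\ge\pi\kappa\theta$. By \eqref{expo}, the expected number of these balls is $O(\delta_j^{-2}e^{-\pi\kappa\theta K_j})$. Since $\sum_j\delta_j^{p-2}e^{-\pi\kappa\theta K_j}<\infty$ for every $p\ge0$ with $p>2-\theta$, the lemma follows. \qed

\section{Proof of Theorem~\ref{general}(b)}\label{seclower}

We keep the notation of Section~\ref{secgreen}. In this section, $\PP$ has initial density $\rho$, and $\nu$ is the normalised volume on $U$.

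\subsection{A family of tilted laws}

We call \emph{profile} a pair $(\alpha,S)$ with the following properties:
\begin{itemize}
\item $\alpha:[1,\infty)\to[0,\infty)$ is a smooth bijection with $\alpha'>0$;
\item $S$ is smooth and convex on $[0,\infty)$, $S(0)=0$, and $0<rS'(r)\le C_2S(r)$ for $r>0$ and some constant $C_2$;
\item $\int_1^\infty S^{-2}\dd\alpha<\infty$.
\end{itemize}
Given a profile, set $n=\alpha^{-1}$, $\mathcal D=\{(b,r):b\ge0,\ 0<r<n(b)\}$, and
\[
u(b,r)=1-\frac{S(r)}{S(n(b))},\qquad\beta=\frac{\partial_ru}u\ \text{ on }\mathcal D,\qquad\beta=0\ \text{ for }r\le0.
\]

Fix $x\in U$, and drop it from the notation when no confusion is possible. Let $\ell$ be half the local time of $R$ at $0$. Since $A$ increases only when $R<0$, Tanaka's formula and \eqref{ito} give
\begin{equation}\label{tanaka}
R^+_t=\int_0^t\one_{\{R>0\}}\dd N+\ell_t,\qquad
\ell_t=A_t+\int_0^t\one_{\{R\le0\}}\dd N+R_0+R_t^-,
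\end{equation}
where $0\le R^-\le C_1$. We apply the construction of Section~\ref{secabs} with
\[
\zeta_x=\inf\{t:R_t\ge n(\ell_t)\},\qquad X^x_t=\int_0^t\beta(\ell_s,R_s)\dd N_s.
\]
For $v\ge0$ on $\mathcal D$, define
\[
I(v)=\frac12\int_0^\infty\one_{\{R>0\}}v(\ell,R)\dd\langle N\rangle,\qquad
\bar I(v)=\iint_{\mathcal D}vu^2\dd r\dd b,
\]
and $\Phi_v(b,r)=u(b,r)^{-2}\int_r^{n(b)}(vu^2)(b,r')\dd r'$. Finally, let
\begin{equation}\label{defH}
H(K)=\bar I(\beta^2\one_{\{r<K\}})=\int_0^KS'(r)^2\Big(\int_{r\vee1}^\infty\frac{\mathrm d\alpha}{S^2}\Big)\dd r,\qquad\mathsf H=H\circ g.
\end{equation}
The following lemma is proved in Section~\ref{pftilt}.

\begin{lemma}\label{tilt}
The process $Q(x)$ is a martingale, and the law $\PP^x$ has the following properties.
\begin{itemize}
\item[(i)] Almost surely, $R_t<n(\ell_t)$ for all $t$, and $\ell_t=A_t+o(t)$.
\item[(ii)] If $v\ge0$ is lower semicontinuous on $\mathcal D$ and $\bar I(v)<\infty$, then
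\[
\EE^x\big((I(v)-\bar I(v))^2\big)\le2\bar I(\Phi_v^2).
\]
\item[(iii)] Almost surely, $\mathcal E^x(\{G_x<K\})=H(K)+O(1+H(K)^{3/4})$ as $K\to\infty$.
\end{itemize}
\end{lemma}

\begin{proposition}\label{construct}
Let $(\alpha,S)$ be a profile and $p\in[0,d)$. Suppose that one of the following holds:
\begin{itemize}
\item[\bf(A)] $d\ge3$, $H$ is concave, and $\limsup_{k\to\infty}\mathsf H(k)/k<d-p$;
\item[\bf(B)] $\mathsf H'$ is bounded near infinity, and $\mathsf H(k)\le(d-p)k-ck^{7/8}$ for some $c>0$ and all large $k$.
\end{itemize}
Then, $\QQ$-almost surely, $\ell_t\sim t/V$ and
\begin{equation}\label{late}
\liminf_{r\to\infty}\frac{\sigma^x(r)}{V\alpha(r)}\ge1.
\end{equation}
Moreover, let $\mathcal L=\mathcal L(\omega)$ be a set of the form $L(\tau)$ or $\{x:T(x,\epsilon)\sim a\phi(\epsilon)\}$, with $a>0$. If $x\in\mathcal L(\omega)$ $\QQ$-almost surely, then for Brownian motion with any starting point, $\mathcal L\cap U$ almost surely carries a nonzero measure of finite $p$-energy.
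\end{proposition}

\begin{proof}
We check the hypotheses of Theorem~\ref{abstract}. Use \eqref{balls}, with $\delta=\eta$ if $d\ge3$. For large $k$,
\begin{gather*}
M\setminus D_k(x)\subset\{G_x<g(\eta k+\log(2/\eta)+\delta)\},\\
\Sigma_k(x)\subset\{g(\eta k-\eta-\delta)\le G_x<g(\eta k+2\eta+\delta)\}.
\end{gather*}
By Lemma~\ref{tilt}(iii), hypothesis (a) holds with
\begin{gather*}
H_k=\mathsf H(\eta k+\log(2/\eta)+\delta)+k^{4/5},\\
H'_k=\mathsf H(\eta k+2\eta+\delta)-\mathsf H(\eta k-\eta-\delta)+k^{4/5}.
\end{gather*}
We have $\nu(D(x,\epsilon))=O(\epsilon^d)$. Under {\bf(B)}, the general term of the series in (b) is at most $\exp(-c(\eta k)^{7/8}+O(k^{4/5}))$. Under {\bf(A)}, concavity and $H(0)=0$ give $H'_k\le(e^{5(d-2)\eta}-1)\mathsf H(\eta k)+k^{4/5}$, so the series converges geometrically when $\eta$ is small. Thus Theorem~\ref{abstract} applies.

In particular \eqref{erg} holds $\QQ$-almost surely, and $\ell_t\sim t/V$ by Lemma~\ref{tilt}(i). The same lemma gives $\ell_{\sigma^x(r)}>\alpha(r)$ for $r\ge1$, and \eqref{late} follows.

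Let $\mu'$ be the measure of Theorem~\ref{abstract}, set equal to $0$ when $\rho(B_0)=0$. Consider the set of paths for which $\mu'$ is nonzero, has finite $p$-energy and is carried by $\mathcal L$. It has positive $\PP$-probability, hence positive probability for the stationary Brownian motion. Denote by $\Theta_m$ the time shift by $m$. The shift $\Theta_1$ is ergodic for the stationary process, and $B_1$ has a density. So for any starting point, almost surely, $\Theta_mB$ belongs to this set for some integer $m\ge1$.

Since $Q_0=1$, we have $\EE(\mu'\,|\,B_0=z)\le\nu$ for almost every $z$. As $B[0,m]$ has zero volume, the Markov property shows that, almost surely, $\mu'_{\Theta_mB}(B[0,m])=0$ for all $m\ge1$. Finally, if $x\notin B[0,m]$, the hitting times of small balls around $x$ by $B$ and by $\Theta_mB$ differ by $m$. So such a point belongs to $\mathcal L(B)$ as soon as it belongs to $\mathcal L(\Theta_mB)$.
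\end{proof}

\subsection{Choice of the profile}

For $d=2$ we need the following deterministic lemma, which is proved in Section~\ref{pfode}.

\begin{lemma}\label{ode}
Let $\alpha\ge0$ be smooth and increasing on $[1,\infty)$, with $\mathcal H(\alpha)<1$. There are $r_*\ge1$, $c>0$ and a smooth function $Y$ on $[r_*,\infty)$ such that $Y(r)\ge cr$ and $(Y^2)'=2Y-\alpha'$.
\end{lemma}

We can now prove Theorem~\ref{general}(b). Let $h(\tau)<\theta<d$ and $0\le p<d-\theta$. Let $\delta$ be as in \eqref{balls}. By mollification, there is a smooth bijection $\alpha:[1,\infty)\to[0,\infty)$ with $\alpha'>0$ such that, for large $k$,
\begin{equation}\label{moll}
\tau(k+\delta)-C\le V\alpha(g(k))\le\tau(k+2\delta)+C.
\end{equation}
By \eqref{times} and the first inequality in \eqref{moll}, property \eqref{late} implies $x\in L(\tau)$.

Suppose that $d\ge3$. If $\delta$ is small, then \eqref{scaling} and \eqref{moll} give
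\[
\Xi(r):=\int_1^r\frac{\mathrm d\alpha(r')}{r'}\le\frac\theta{d-2}\log r+C.
\]
Take $S(r)=r$. By \eqref{defH}, $H$ is concave, and for $K\ge1$,
\[
H(K)=\int_1^\infty\min\Big(1,\frac Kr\Big)\dd\Xi(r)=K\int_K^\infty\frac{\Xi(r)}{r^2}\dd r\le\frac\theta{d-2}\log K+O(1).
\]
So $(\alpha,S)$ is a profile satisfying {\bf(A)}.

Suppose that $d=2$. Then $\mathcal H(\alpha)=\pi h(\tau)<\pi\theta$. Apply Lemma~\ref{ode} to $\alpha/(\pi\theta)$, and set $S_*(r)=\exp\int_{r_*}^r1/Y$. We have
\[
\Big(\frac1{S_*'}\Big)'=\frac{Y'-1}{S_*}\le0,\qquad
\Big(\frac1{S_*'^2}\Big)'=\Big(\frac{Y^2}{S_*^2}\Big)'=-\frac{\alpha'}{\pi\theta S_*^2},\qquad
\frac{rS_*'}{S_*}=\frac rY\le\frac1c.
\]
Thus $S_*$ is convex and unbounded, and $S_*'(r)^2\int_r^\infty S_*^{-2}\dd\alpha\le\pi\theta$. Put $S(r)=S_*(r+r_*)-1$, and replace $\alpha(r)$ by $\alpha(r+r_*)-\alpha(1+r_*)$, which preserves the first inequality in \eqref{moll}. We obtain a profile with $\limsup_{K\to\infty}H'(K)\le\pi\theta$. Hence $\limsup_{k\to\infty}\mathsf H'(k)\le\theta$, and {\bf(B)} holds.

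In both cases, Proposition~\ref{construct} shows that $L(\tau)\cap U$ almost surely carries a nonzero measure of finite $p$-energy, so its dimension is at least $p$. Let $p\uparrow d-h(\tau)$ along a sequence, and let $U$ range over a countable family of balls such that every nonempty open set contains one of them. Together with part (a), this proves part (b). \qed

\subsection{Proof of Lemma~\ref{tilt}}\label{pftilt}

Set $\widetilde N=N-\int\beta(\ell,R)\dd\langle N\rangle$. Let $F$ be smooth on $\{b\ge0,\ 0\le r<n(b)\}$, with $F(b,0)=0$. The measure $\mathrm d\ell$ is carried by $\{R=0\}$, and $\partial_bF(b,0)=0$. So, as in \cite{AY}, It\^o's formula and \eqref{tanaka} give, before $\zeta_x$,
\begin{equation}\label{AY}
\mathrm dF(\ell,R^+)=\partial_rF(\ell,0)\dd\ell+\one_{\{R>0\}}\Big(\partial_rF\dd\widetilde N+\big(\tfrac12\partial_r^2F+\beta\,\partial_rF\big)\dd\langle N\rangle\Big).
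\end{equation}

\emph{The martingale property and} (i). For $j\ge2$, let
\[
\zeta^j=j\wedge\inf\{t:\ \ell_t\ge j\ \text{ or }\ u(\ell_t,R^+_t)\le1/j\}.
\]
These times increase to $\zeta_x$, and $\beta|\nabla G_x|$ is bounded up to $\zeta^j$. So $\PP_j=Q_{\zeta^j}(x)\,\PP$ is a probability measure, under which $\widetilde N$ stopped at $\zeta^j$ is a local martingale. Since $\beta=0$ for $r\le0$, the process $\int\one_{\{R\le0\}}\dd N$ remains a martingale under $\PP_j$, with bracket $O(t)$. By \eqref{tanaka}, $\EE_j\ell_t\le C(1+t)$.

Apply \eqref{AY} to $F=-\log u\ge0$. Then
\[
\tfrac12\partial_r^2F+\beta\,\partial_rF=-\frac{\partial_r^2u}{2u}-\frac{(\partial_ru)^2}{2u^2}.
\]
For each $b_1$ this is bounded above on $\mathcal D\cap\{b\le b_1\}$, because $|\partial_ru|$ is bounded below there when $u$ is small. Also, $|\nabla G_x|$ is bounded on $\{G_x\le n(b_1)\}$. So the $\PP_j$-expectation of $F(\ell,R^+)$ at time $t\wedge\zeta^j\wedge\inf\{s:\ell_s\ge b_1\}$ is at most a constant $C(b_1,t)$. For $j>\max(t,b_1)$ we get
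\[
\PP_j(\zeta^j\le t)\le\frac{C(1+t)}{b_1}+\frac{C(b_1,t)}{\log j}.
\]
Hence $\EE Q_t(x)=\lim_j\PP_j(\zeta^j>t)=1$, and the supermartingale $Q(x)$ is a martingale.

Under $\PP^x$ we have $\zeta_x=\infty$, and $\widetilde N$ is a local martingale. The martingale $\int\one_{\{R\le0\}}\dd N$ has bracket $O(t)$, so it is $o(t)$. With \eqref{tanaka}, this proves (i).

\emph{Proof of} (ii). First let $v\ge0$ be smooth and compactly supported in $\mathcal D$. Set $F(b,r)=\int_0^r\Phi_v(b,r')\dd r'$. This function is nonnegative and vanishes for large $b$. We have $\partial_r\Phi_v+2\beta\Phi_v=-v$ and $\int_0^\infty\Phi_v(b,0)\dd b=\bar I(v)$. Writing $I_t(v)$ for the integral $I(v)$ restricted to $[0,t]$, formula \eqref{AY} becomes
\begin{equation}\label{identity}
F(\ell_t,R_t^+)+I_t(v)=\int_0^{\ell_t}\Phi_v(b,0)\dd b+\int_0^t\one_{\{R>0\}}\Phi_v(\ell,R)\dd\widetilde N.
\end{equation}
The last term is a local martingale bounded below by $-\bar I(v)$, hence a supermartingale. Therefore
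\begin{equation}\label{first}
\EE^xI(v)\le\bar I(v).
\end{equation}
By monotone approximation, \eqref{first} holds for every lower semicontinuous $v\ge0$.

Taking $v=\beta^2\one_{\{b<b_1\}}$ in \eqref{first}, we see that $\PP^x$-almost surely on $\{\ell_\infty<\infty\}$ the bracket $\langle X^x\rangle_\infty$ is finite, so that $\sup_tQ_t(x)<\infty$. The restriction of $\PP^x$ to $\{\sup_tQ_t(x)\le C\}$ is at most $C\PP$, and $\PP(\ell_\infty<\infty)=0$ by \eqref{erg} and \eqref{tanaka}. Hence $\ell_\infty=\infty$ $\PP^x$-almost surely.

Letting $t\to\infty$ in \eqref{identity} now gives
\[
I(v)-\bar I(v)=\int_0^\infty\one_{\{R>0\}}\Phi_v(\ell,R)\dd\widetilde N.
\]
The bracket of the right-hand side is $2I(\Phi_v^2)$, so \eqref{first} yields (ii) for smooth compactly supported $v$. The general case follows by monotone approximation and Fatou's lemma, since $\Phi_v$ increases with $v$.

\emph{Proof of} (iii). We have $\mathcal E^x(\{G_x<K\})=I(v)$ with $v=\beta^2\one_{\{r<K\}}$. Fix $b$, and write $n=n(b)$ and $m=K\wedge n$. Then $\Phi_v=0$ for $r\ge m$, and for $r<m$, the convexity of $S$ gives
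\[
u\,\Phi_v=\frac1u\int_r^m(\partial_ru)^2\le\frac{S'(m)\,(S(m)-S(r))}{S(n)\,(S(n)-S(r))}\le\frac{S'(m)}{S(n)}.
\]
By the Cauchy--Schwarz inequality,
\[
\int_0^n(u\,\Phi_v)^2\dd r\le\frac{mS'(m)^2}{S(n)^2}\le C_2^2\,\frac{S(m)^2}{mS(n)^2}\le C_2^2\int_0^m(\partial_ru)^2\dd r.
\]
Integrating in $b$ and using (ii), we get $\EE^x((I(v)-H(K))^2)\le2C_2^2H(K)$. If $H$ is bounded, (iii) follows from \eqref{first}. Otherwise, choose $K_j$ with $H(K_j)=j^4$. By Chebyshev's inequality and the Borel--Cantelli lemma, $|\mathcal E^x(\{G_x<K_j\})-j^4|\le j^3$ for large $j$. Monotonicity in $K$ gives (iii). \qed

\subsection{Proof of Lemma~\ref{ode}}\label{pfode}

We look for $Y$ in the form $\sqrt{Z-\alpha}$, where $Z'=2\sqrt{Z-\alpha}$. Choose $\epsilon\in(0,1)$ such that $\alpha_1=\alpha/(1-\epsilon)$ still satisfies $\mathcal H(\alpha_1)<1$, and put $\Lambda=2/\epsilon$. The test function $s\wedge1$ shows that $\alpha_1(K)<K^2$ for large $K$. For such $K$, let $Z_K$ be the maximal solution, in the region $\{Z>\alpha_1\}$, of
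\[
Z_K'=2\sqrt{Z_K-\alpha_1},\qquad Z_K(K)=K^2.
\]
Note that $Z_K(r)\le r^2$ for $r\ge K$.

We claim that $Z_K$ exists on $[K,e^\Lambda K]$ for all large $K$. If not, then along a sequence of $K$ tending to infinity, $Y_K=\sqrt{Z_K-\alpha_1}$ tends to $0$ at some point $r_K\in(K,e^\Lambda K]$. Define $F$ by $F(s)=Ks$ on $[0,1]$ and $sF'(s)=Y_K(F(s))$ for $s>1$, keeping $F$ equal to $r_K$ once it reaches this value. We have $F'(1+)\le K$, and $F''=-\alpha_1'(F)/(2s^2)$ while $K<F<r_K$. So $F$ is concave. Moreover, for $s>1$,
\[
\frac{\mathrm d}{\mathrm ds}\,\frac{Z_K(F(s))}s=F'(s)^2-\frac{\alpha_1(F(s))}{s^2}.
\]
Integrating over $[1,\infty)$, we find that $f_K=F/K$ satisfies
\begin{equation}\label{equality}
K^{-2}\int_1^\infty\alpha_1(Kf_K(s))\,s^{-2}\dd s=\int_0^\infty f_K'^2\dd s.
\end{equation}
The functions $f_K$ are concave, nondecreasing, bounded by $e^\Lambda$, and equal to $s$ on $[0,1]$. Along a subsequence they converge locally uniformly to some $f$, with
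\[
1\le\int f'^2\le\liminf\int f_K'^2\le e^\Lambda.
\]
Let $q>1$ and $N>1$. Interpolating $f$ linearly on a fine grid of $[0,N]$ gives $\tilde f\in\mathcal C$ such that $\int\tilde f'^2\le\int f'^2$, and $f_K\le q\tilde f$ on $[1,N]$ for large $K$ in the subsequence. On $[N,\infty)$ we use $\alpha_1(r)\le r^2$. Then \eqref{equality} implies
\[
\int f'^2\le q^2\,\mathcal H(\alpha_1)\int f'^2+\frac{e^{2\Lambda}}N.
\]
This is impossible for $q$ close to $1$ and $N$ large, and the claim is proved.

We now average these local solutions. For large $r$, set
\[
\bar Z(r)=\frac1\Lambda\int_{e^{-\Lambda}r}^rZ_K(r)\,\frac{\mathrm dK}K,\qquad
\underline Z(r)=(1-\epsilon)\bar Z(r)+\frac{\epsilon r^2}4.
\]
Then $\bar Z>\alpha_1$. Differentiating and using Jensen's inequality, we get $\bar Z'\le r/\Lambda+2\sqrt{\bar Z-\alpha_1}$. Since $\underline Z-\alpha=(1-\epsilon)(\bar Z-\alpha_1)+\epsilon r^2/4$, the concavity of the square root gives
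\[
\underline Z'\le2(1-\epsilon)\sqrt{\bar Z-\alpha_1}+\epsilon r\le2\sqrt{\underline Z-\alpha}.
\]
Take $r_*$ large. By comparison, the solution of $Z'=2\sqrt{Z-\alpha}$ with $Z(r_*)=\underline Z(r_*)$ stays above $\underline Z$, and it exists on $[r_*,\infty)$. The function $Y=\sqrt{Z-\alpha}\ge\sqrt\epsilon\,r/2$ has the required properties. \qed

\section{Proofs of Theorem~\ref{spectrum} and Corollary~\ref{covering}}\label{secspec}

\begin{proof}[Proof of Theorem~\ref{spectrum}(a) and (b)]
A gauge equal to $a\phi(e^{-k})$ for large $k$ has $h=\gamma a$; for $d=2$ this is Remark~\ref{examples}(1). By Theorem~\ref{general}(a) and monotonicity in $a$, almost surely,
\begin{equation}\label{upper}
\underline T\le d/\gamma\ \text{ everywhere},\qquad\dim_H\{\underline T\ge a\}\le d-\gamma a\ \text{ for all }a\in(0,d/\gamma].
\end{equation}

Fix $a\in(0,d/\gamma]$ and put $p=d-\gamma a$. If $d=2$, let $\lambda=\pi^2a/V$ and take the profile
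\[
S(r)=r^2,\qquad\alpha'(r)=2\lambda r\big(1-\tfrac12r^{-1/8}\big).
\]
By \eqref{defH}, $H'(K)=4\lambda-\frac{32}{17}\lambda K^{-1/8}$ for $K\ge1$. If $d\ge3$, let $\lambda=a/(c_dV)$ and take
\[
S(r)=r,\qquad\alpha'(r)=\lambda\big(1-\tfrac12(1+\log r)^{-1/8}\big).
\]
Then, for $K\ge1$,
\[
H'(K)=\int_K^\infty\frac{\alpha'(r)}{r^2}\dd r\le\frac\lambda K\Big(1-\tfrac14(1+\log2K)^{-1/8}\Big).
\]
In both cases {\bf(B)} holds, and $V\alpha(g(k))\sim a\phi(e^{-k})$. By \eqref{times} and \eqref{late}, $\underline T(x)\ge a$ $\QQ$-almost surely.

By Proposition~\ref{construct}, $\{\underline T\ge a\}\cap U$ almost surely carries a nonzero measure of finite $p$-energy. If $p>0$, this measure does not charge sets of dimension less than $p$, so by \eqref{upper} it does not charge $\{\underline T>a\}$. If $p=0$, the latter set is empty. Thus $\{\underline T=a\}\cap U$ is nonempty and has dimension $p$. Letting $U$ vary gives (b), and (a) follows from \eqref{upper} and the case $a=d/\gamma$.
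\end{proof}

\begin{proof}[Proof of Theorem~\ref{spectrum}(c)]
Suppose that $d=2$, and keep the profile above. For $q>1$ and large $r$, let $v$ be the indicator function of $\{(b,r')\in\mathcal D:\ b<\alpha(qr),\ r'>r\}$. When $n(b)\ge q^{2/3}r$ and $r'\le q^{1/3}r$, we have $u(b,r')\ge1-q^{-2/3}$. So $\bar I(v)\ge c_qr^3$ for some $c_q>0$. As $u$ is decreasing in its second variable, $\Phi_v\le qr\one_{\{b<\alpha(qr)\}}$, and $\bar I(\Phi_v^2)=O(r^5)$. By Lemma~\ref{tilt}(ii),
\[
\PP^x\big(\ell_{\sigma^x(r)}>\alpha(qr)\big)\le\PP^x(I(v)=0)=O(1/r).
\]
Apply the Borel--Cantelli lemma along $r=q^j$, and let $q\downarrow1$. This gives $\ell_{\sigma^x(r)}\sim\alpha(r)$ $\PP^x$-almost surely. Since $\ell_t\sim t/V$ under $\QQ$, we deduce from \eqref{times} that $T(x,\epsilon)\sim a\log^2\epsilon$ $\QQ$-almost surely. Proposition~\ref{construct} and \eqref{upper} give the result.

Suppose that $d\ge3$. As in Section~\ref{secupper}, we may restrict to $x\in U$ and assume that $B_0\in\supp\rho$. Put $q=1+4^{-d-1}$, and let $x$ be a point at which $T(x,\epsilon)\epsilon^{d-2}$ has a positive and finite limit. The levels of $G_x$ up to $2^{N+1}$ correspond to radii at least a constant times $2^{-N}$. So, by \eqref{erg} and \eqref{balls}, there is $j_0$ such that for all $N\ge j_0$ and all $y\in U\cap D(x,4^{-N})$,
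\begin{equation}\label{returns}
A_{\sigma^y(q2^j)}>A_{\sigma^y(2^j)}\quad\text{for }j_0\le j\le N.
\end{equation}
Each of these inequalities forces $R^y$ to go from $2^j$ to $0$ before reaching $q2^j$. Since $R^y$ is a local martingale while it is positive, this has conditional probability $1-1/q\le4^{-d-1}$. So for fixed $y$ and $j_0$, the event \eqref{returns} has probability at most $4^{-(d+1)(N-j_0)}$. A $4^{-N}$-net of $U$ has $O(4^{dN})$ points. By the Borel--Cantelli lemma, almost surely, for every $j_0$ and all large $N$, no point of the net satisfies \eqref{returns}. Hence no such $x$ exists.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{covering}]
If $x\in\mathcal U(\varrho)$, there is an integer $m$ such that $\dist(B_t,x)>\varrho(t)$ for all $t\ge m$. For large $k$, the path $\Theta_mB$ then avoids $D(x,e^{-k})$ up to time $\tau(k)-m$. So $x$ belongs to the set $L(\tau)$ of $\Theta_mB$, and Theorem~\ref{general}(a) gives the upper bounds.

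Conversely, let $q>1$ and $x\in L(q\tau)$. Then $T(x,e^{-k})>\tau(k)$ for all large $k$, so $\dist(B_t,x)>\varrho(t)$ for all large $t$. Thus $L(q\tau)\subset\mathcal U(\varrho)$, and we conclude by applying Theorem~\ref{general}(b) and letting $q\downarrow1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM}
Anttila, R., and M. Myllyoja.
``Dvoretzky covering problem for general measures.''
Preprint arXiv:2601.11470 (2026).

\bibitem{Au}
Aubin, T.
\textit{Nonlinear Analysis on Manifolds. Monge--Amp\`ere Equations.} Springer, New York, 1982.

\bibitem{AY}
Az\'ema, J., and M. Yor.
``Une solution simple au probl\`eme de Skorokhod.''
In \textit{S\'eminaire de Probabilit\'es XIII}, Lecture Notes in Math. 721, Springer, 1979, pp. 90--115.

\bibitem{BJ}
Barral, J., and X. Jin.
``On the action of multiplicative cascades on measures.''
\textit{Int. Math. Res. Not.} (2022).

\bibitem{BK}
Belius, D., and N. Kistler.
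``The subleading order of two dimensional cover times.''
\textit{Probab. Theory Relat. Fields} 167 (2017): 461--552.

\bibitem{BRZ}
Belius, D., J. Rosen and O. Zeitouni.
``Tightness for the cover time of the two dimensional sphere.''
\textit{Probab. Theory Relat. Fields} 176 (2020): 1357--1437.

\bibitem{Be}
Berestycki, N.
``An elementary approach to Gaussian multiplicative chaos.''
\textit{Electron. Commun. Probab.} 22 (2017), no. 27.

\bibitem{DPR}
Dembo, A., Y. Peres and J. Rosen.
``Brownian motion on compact manifolds: cover time and late points.''
\textit{Electron. J. Probab.} 8 (2003), no. 15: 1--14.

\bibitem{DPRZ00}
Dembo, A., Y. Peres, J. Rosen and O. Zeitouni.
``Thick points for spatial Brownian motion: multifractal analysis of occupation measure.''
\textit{Ann. Probab.} 28 (2000): 1--35.

\bibitem{DPRZ04}
Dembo, A., Y. Peres, J. Rosen and O. Zeitouni.
``Cover times for Brownian motion and random walks in two dimensions.''
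\textit{Ann. Math.} 160 (2004): 433--464.

\bibitem{DPRZ06}
Dembo, A., Y. Peres, J. Rosen and O. Zeitouni.
``Late points for random walks in two dimensions.''
\textit{Ann. Probab.} 34 (2006): 219--263.

\bibitem{DRZ}
Dembo, A., J. Rosen and O. Zeitouni.
``Limit law for Brownian cover time of the two dimensional torus.''
Preprint arXiv:2610.03555 (2026).

\bibitem{DV}
Donsker, M. D., and S. R. S. Varadhan.
``Asymptotic evaluation of certain Markov process expectations for large time, I.''
\textit{Comm. Pure Appl. Math.} 28 (1975): 1--47.

\bibitem{Dv}
Dvoretzky, A.
``On covering a circle by randomly placed arcs.''
\textit{Proc. Natl. Acad. Sci. USA} 42 (1956): 199--203.

\bibitem{FST}
Fan, A.-H., J. Schmeling and S. Troubetzkoy.
``A multifractal mass transference principle for Gibbs measures with applications to dynamical Diophantine approximation.''
\textit{Proc. London Math. Soc.} 107 (2013): 1173--1219.

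\bibitem{Ka}
Kahane, J.-P.
``Positive martingales and random measures.''
\textit{Chin. Ann. Math.} 8B (1987): 1--12.

\bibitem{KP}
Kahane, J.-P., and J. Peyri\`ere.
``Sur certaines martingales de Beno\^\i t Mandelbrot.''
\textit{Adv. Math.} 22 (1976): 131--145.

\bibitem{Ly}
Lyons, R.
``A simple path to Biggins' martingale convergence for branching random walk.''
In \textit{Classical and Modern Branching Processes}, Springer, New York, 1997, pp. 217--222.

\bibitem{Ma}
Matthews, P.
``Covering problems for Brownian motion on spheres.''
\textit{Ann. Probab.} 16 (1988): 189--199.

\bibitem{RY}
Revuz, D., and M. Yor.
\textit{Continuous Martingales and Brownian Motion, 3rd ed.} Springer, Berlin, 1999.

\bibitem{Sh}
Shepp, L. A.
``Covering the circle with random arcs.''
\textit{Israel J. Math.} 11 (1972): 328--345.

\bibitem{SY}
Stricker, C., and M. Yor.
``Calcul stochastique d\'ependant d'un param\`etre.''
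\textit{Z. Wahrsch. Verw. Gebiete} 45 (1978): 109--133.

\bibitem{WW}
Waymire, E. C., and S. C. Williams.
``A cascade decomposition theory with applications to Markov and exchangeable cascades.''
\textit{Trans. Amer. Math. Soc.} 348 (1996): 585--632.

\bibitem{Zh}
Zhou, Y.
``The higher-dimensional Shepp problem: an exact criterion for random ball coverings of tori.''
Preprint arXiv:2609.02156 (2026).

\end{thebibliography}
\end{document}
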